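\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\dwa}{{\mathcal D}_{\mathrm{w.a.}}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
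\DeclareMathOperator{\im}{Im}

\begin{document}

\title[An exact criterion for universality]{Universality of general Dirichlet series: an exact criterion and an almost sure Linnik--Ibragimov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize by a capacity condition the general Dirichlet series, with arbitrary frequency, which for almost all choices of signs are strongly universal between their abscissas of convergence and of uniform convergence. Under the usual mean square assumptions, the same condition characterizes the universality of individual series with linearly independent frequency and of Euler products. It also governs the rearrangements of real series.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Universality with respect to translations}

Let $D(s)=\sum_{n\ge1}a_ne^{-\lambda_ns}$ be a general Dirichlet series, with complex coefficients and a frequency $0\le\lambda_1<\lambda_2<\cdots$ tending to $+\infty$. We write $\sigma_c(D)$, $\sigma_u(D)$ and $\sigma_a(D)$ for its abscissas of convergence, of uniform convergence and of absolute convergence, and
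$$\sigma_2(D)=\inf\Big\{\sigma:\ \sum_n|a_n|^2e^{-2\lambda_n\sigma}<+\infty\Big\}.$$
We assume throughout that $\sigma_a(D)<+\infty$. For $-\infty\le\sigma_0<\sigma_1<+\infty$, the strip $\{\sigma_0<\re s<\sigma_1\}$ is denoted by $\Omega(\sigma_0,\sigma_1)$. The series $D$, or its analytic continuation, is \emph{strongly universal} in a strip $\Omega$ when the following holds.
\begin{quote}
For every compact set $K\subset\Omega$ with connected complement, every $f$ continuous on $K$ and holomorphic in its interior, and every $\veps>0$, the set
$$\Big\{\tau>0:\ \sup_{s\in K}|D(s+i\tau)-f(s)|<\veps\Big\}$$
has positive lower density.
\end{quote}
It is \emph{universal} if this holds for zero-free $f$. We call it \emph{weakly universal} if, on each closed rectangle of $\Omega$, each zero-free entire function is a uniform limit of translates $D(\cdot+i\tau_j)$ with $\tau_j\to+\infty$.

Voronin \cite{Vor} discovered that $\zeta$ is universal in $\Omega(1/2,1)$. The conjecture of Linnik and Ibragimov predicts that this behaviour is the rule among Dirichlet series which extend beyond their half-plane of absolute convergence (see \cite{Mat,Ste}). The conjecture is informal, and it fails without some restriction (Example \ref{ex:thin}). Part of the problem is therefore to find the right statement.

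For general Dirichlet series, sufficient conditions were found by Laurin\v{c}ikas, Schwarz and Steuding \cite{LSS}, by Bayart \cite{Bay}, and by Bayart and Kouroupis \cite{BK}. The theorem of \cite{Bay} gives strong universality in $\Omega(\sigma_0,\sigma_a(D))$ under three hypotheses.
\begin{enumerate}[(H1)]
\item The frequency is linearly independent over $\QQ$.
\item $\sigma_2(D)\le\sigma_0$, and $D$ extends holomorphically to $\{\re s>\sigma_0\}$. It has polynomial growth in every smaller half-plane, and the means $T^{-1}\int_0^T|D(\sigma+it)|^2dt$ are bounded in $T$, locally uniformly in $\sigma>\sigma_0$.
\item For every $\alpha>0$, $\sum_{x\le\lambda_n\le x+\alpha/x^2}|a_n|\ge e^{(\sigma_a(D)-o(1))x}$ as $x\to+\infty$.
\end{enumerate}
The class defined by (H1) and (H2) is denoted by $\dwa(\sigma_0)$. In \cite{BK}, (H2) is verified for large families of series, and a class of random series is discussed as well. The general theorem of that paper retains (H1) and (H3).

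We show that, for a typical choice of signs, (H1) and (H2) are not needed at all, and we find the necessary and sufficient condition which replaces (H3). Let $(\xi_n)$ be independent random variables, all uniform on $\{-1,1\}$ or all uniform on the circle $\TT$, and let
$$D^\xi(s)=\sum_{n\ge1}\xi_na_ne^{-\lambda_ns}.$$
Almost surely $\sigma_c(D^\xi)=\sigma_2(D)$. Our first result says that the only obstructions to the universality of $D^\xi$ are linear.

\begin{theorem}\label{thm:dichotomy}
Let $D$ be any Dirichlet series and let $\Omega$ be a strip contained in $\{\re s>\sigma_2(D)\}$. Exactly one of the following holds.
\begin{enumerate}[(a)]
\item Almost surely, $D^\xi$ is strongly universal in $\Omega$.
\item There is a nonzero continuous linear form $\phi$ on $H(\Omega)$ such that, almost surely, $\tau\mapsto\phi(D^\xi(\cdot+i\tau))$ is bounded on $\RR$.
\end{enumerate}
In case (b), almost surely $D^\xi$ is not even weakly universal in $\Omega$.
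\end{theorem}

To decide between the two cases, we use two norms on sequences $b=(b_n)$, with values in $[0,+\infty]$:
$$\|b\|_a=\sum_n|b_n|,\qquad \|b\|_r=\sup_N\ \EE\sup_{t\in\RR}\Big|\sum_{n\le N}z_nb_ne^{-i\lambda_nt}\Big|.$$
Here and below the $z_n$ are independent and uniform on $\TT$. The two norms coincide under (H1), by Kronecker's theorem. For $*\in\{a,r\}$ and $I\subset\RR$, we set
$$M_*(I)=\big\|(a_n\mathbf 1_I(\lambda_n))\big\|_*,\qquad \sigma_*=\sigma_*(D)=\limsup_{j\to+\infty}\frac{\log M_*([j,j+1))}{j}.$$
For $*=a$ this is the usual $\sigma_a(D)$, whereas $\sigma_r(D)$ is the almost sure value of $\sigma_u(D^\xi)$. Logarithmic capacity is denoted by $\capa$.

\begin{definition}\label{def:thick}
Assume that $\sigma_*$ is finite and, for $\veps>0$, let
$$E_\veps=\Big\{x\ge0:\ M_*\big([x-e^{-\veps x},x+e^{-\veps x}]\big)\ge e^{(\sigma_*-2\veps)x}\Big\}.$$
We say that $D$ is \emph{$*$-thick} if, for all $\veps>0$ and all $A>1$,
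$$\limsup_{R\to+\infty}\frac{\capa(E_\veps\cap[R,AR])}{\capa([R,AR])}=1.$$
\end{definition}

\begin{theorem}\label{thm:random}
Let $D$ be any Dirichlet series with $\sigma_2(D)<\sigma_r(D)$.
\begin{enumerate}[(a)]
\item If $D$ is $r$-thick then, almost surely, $D^\xi$ is strongly universal in the whole strip $\{\sigma_c(D^\xi)<\re s<\sigma_u(D^\xi)\}$.
\item Otherwise, almost surely, there is no $\sigma_0\in[\sigma_c(D^\xi),\sigma_u(D^\xi))$ such that $D^\xi$ is weakly universal in $\Omega(\sigma_0,\sigma_u(D^\xi))$.
\end{enumerate}
\end{theorem}

The strip in (a) cannot be extended to the right, since a Dirichlet series is bounded on the vertical lines where it converges uniformly. Thickness is usually checked by means of the next statement.

\begin{proposition}\label{prop:easy}
Assume that $\sigma_*$ is finite. Let $B\subset\RR_+$ contain intervals $[R,AR]$ with both $R$ and $A$ arbitrarily large. If, for every fixed $\alpha>0$,
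$$M_*([x,x+\alpha])\ge e^{(\sigma_*-o(1))x}\quad\text{as }x\to+\infty,\ x\in B,$$
then $D$ is $*$-thick.
\end{proposition}

Thus (H3) implies $a$-thickness with much room to spare. The windows may have fixed length, and the coefficients may vanish on arbitrarily long stretches. Here is a case where (H1) fails badly.

\begin{example}\label{ex:smooth}
Let $0<\theta\le1$ and let $S_\theta$ be the set of integers $n\ge2$ whose prime factors are all at most $n^\theta$. For almost all choices of signs, $\sum_{n\in S_\theta}\pm n^{-s}$ is strongly universal in $\Omega(1/2,(1+\theta)/2)$, and it converges uniformly in each closed half-plane to the right of this strip.
\end{example}

A multiplicatively independent subset of $S_\theta$ has at most $X^\theta$ elements below $X$. When $\theta\le1/2$, every subseries satisfying (H1) therefore converges absolutely in the strip. The universality in this example cannot be traced to such a subseries.

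For individual series, the condition is always necessary, and it closes the problem in the setting of \cite{Bay}.

\begin{theorem}\label{thm:deterministic}
Let $\sigma_0<\sigma_a(D)$ and let $\Omega=\Omega(\sigma_0,\sigma_a(D))$.
\begin{enumerate}[(a)]
\item If $D$ extends holomorphically to a quadrant $\{\re s>\sigma_0,\ \im s>t_0\}$ and is weakly universal in $\Omega$, then $D$ is $a$-thick.
\item If $D\in\dwa(\sigma_0)$, then $D$ is strongly universal in $\Omega$ if and only if it is $a$-thick.
\end{enumerate}
\end{theorem}

We next turn to Euler products. Let $|\alpha_j(p)|\le1$ for $1\le j\le d$ and $p$ prime, and set
$$L(s,z)=\prod_p\prod_{j=1}^d\big(1-\alpha_j(p)z_pp^{-s}\big)^{-1},\qquad L(s)=L(s,1),\qquad a(p)=\sum_{j=1}^d\alpha_j(p).$$

\begin{theorem}\label{thm:euler}
Let $1/2\le\sigma_0<1$ and $\Omega=\Omega(\sigma_0,1)$. Assume that $L$ extends holomorphically to $\{\re s>\sigma_0\}\setminus\{1\}$. Assume also that $L(\cdot+i\tau)$, with $\tau$ uniform on $[0,T]$, converges in distribution in $H(\Omega)$ to $L(\cdot,z)$ as $T\to+\infty$. Then $L$ is universal in $\Omega$ if and only if $\sum_pa(p)p^{-s}$ has abscissa of absolute convergence $1$ and is $a$-thick.
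\end{theorem}

The convergence assumed here is the usual limit theorem for Euler products of finite order with bounded mean squares \cite[Chapter 4]{Ste}. Theorem \ref{thm:euler} says exactly what is needed in place of the customary axiom $\sum_{p\le x}|a(p)|^2\sim\kappa\pi(x)$ with $\kappa>0$.

\subsection{Rearrangement universality}

Suppose that $\sigma_c(D)\le\sigma_0<\sigma_a(D)$ and let $\Omega=\Omega(\sigma_0,\sigma_a(D))$. The \emph{sum range} of $D$ is the set of sums of those rearrangements of $D$ which converge in $H(\Omega)$. It was stated in \cite{Bay} that under (H3) the sum range is all of $H(\Omega)$. As pointed out in \cite{BK}, this is incorrect. Indeed, when the coefficients are real, the sum range lies in the real space $H_\RR(\Omega)$ of functions satisfying $f(\bar s)=\overline{f(s)}$. The following statement repairs the result for real coefficients and adds its converse.

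\begin{theorem}\label{thm:rearrangement}
If $D$ is not $a$-thick, its sum range lies in a closed affine hyperplane of $H(\Omega)$. If the coefficients are real, the sum range equals $H_\RR(\Omega)$ if and only if $D$ is $a$-thick.
\end{theorem}

\subsection{Organisation of the paper}

Section \ref{sec:useful} collects the tools. In Section \ref{sec:capacity} we translate thickness into a property of entire functions of exponential type. Such functions entered the subject with Bagchi \cite{Bag}, and the use of Taylor polynomials with Markov's inequality is taken from \cite[Lemma 2.1]{Bay}. Our converse construction is in the spirit of the multiplier theory of Beurling and Malliavin \cite{BM}. Long logarithmic blocks play a similar role in the work of Malliavin and Rubel \cite{MR}.

Section \ref{sec:convergence} contains a limit theorem for $D^\xi$. In Section \ref{sec:support} we determine the support of the limit and prove the theorems above. The main step is Lemma \ref{lem:gauss}, which replaces both Kronecker's theorem and the rearrangement theorems in Hilbert space. It uses the fact that a Gibbs coupling with a Gaussian vector has strongly log-concave conditional laws. We borrow this observation from Hua, Song and Tudose \cite{HST}, who used it for Talagrand's convexity problem. Section \ref{sec:examples} treats Proposition \ref{prop:easy} and the examples.

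\section{Useful results}\label{sec:useful}

Both norms $\|\cdot\|_*$ are convex and invariant under rotation of each coordinate. Hence they are nondecreasing functions of each $|b_n|$. They are also countably subadditive. It follows that $\sigma_*$ is the infimum of those $\sigma$ for which $\|(a_ne^{-\lambda_n\sigma})\|_*$ is finite, and that the sets $E_\veps$ are closed.

The conditional mean of $z_n$, given the sign of $\re z_n$, is $2/\pi$ times this sign. So Jensen's inequality gives, for finite sums and any seminorm $p$,
\begin{equation}\label{eq:signs}
\EE\,p\Big(\sum\xi_nx_n\Big)\le\frac\pi2\,\EE\,p\Big(\sum z_nx_n\Big).
\end{equation}
The reverse inequality holds with constant $2$, by the contraction principle. The partial sums of $\sum\xi_nx_n$ in a Banach space are almost surely bounded if and only if they are bounded in $L^1$ \cite[Chapter 2]{Kah}. Together with Abel summation, this gives $\sigma_u(D^\xi)=\sigma_r(D)$ almost surely. The norm $\|\cdot\|_r$ comes from the theory of random Fourier series, where it is computed by an entropy integral \cite{MP}.

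For a strip $\Omega$, let $\cL(\Omega)$ be the space of functions $F(z)=\int e^{-zs}d\mu(s)$, where $\mu$ is a complex measure with compact support in $\Omega$. These measures represent the continuous linear forms on $H(\Omega)$. Since polynomials are dense, the form vanishes if and only if $F$ does. We shall use this consequence of P\'olya's representation theorem \cite[Chapter 5]{Boa}.

\begin{lemma}\label{lem:polya}
Let $F$ be an entire function of exponential type and let $\sigma_0<a\le b<\sigma_1$. If $|F(x)|\le Ce^{-ax}$ and $|F(-x)|\le Ce^{bx}$ for $x\ge0$, then $F\in\cL(\Omega(\sigma_0,\sigma_1))$.
\end{lemma}

The next lemma is a form of Carleman's inequality.

\begin{lemma}\label{lem:carleman}
Let $\Theta\not\equiv0$ be an even entire function of exponential type and let $\eta>0$. There is $A>1$ such that, for every large $R$, the inequality $|\Theta(x)|\le e^{-\eta x}$ fails somewhere in $[R,AR]$.
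\end{lemma}

\begin{proof}
There is $\kappa>0$ such that $v(z)=R^{-1}\log|\Theta(Rz)|\le\kappa|z|+1$ for all large $R$. Suppose that $v(x)\le-\eta|x|$ for $1\le|x|\le A$, and put $k=\kappa+\eta+1$. In the upper half-disc of radius $A$, consider the bounded harmonic functions
$$h_1(z)=\frac2\pi\im\Big(z\log\frac z{iA}\Big),\qquad h_2(z)=\frac2\pi\arg\frac{A+z}{A-z}.$$
On the diameter, $h_1=-|x|$ and $h_2=0$. On the arc, $h_1\ge-A$ and $h_2=1$. By the maximum principle, $v\le\eta h_1+kAh_2+k$. At $z=e^{i\vartheta}$ we have $h_1\le-\frac2\pi\sin\vartheta\log A$ and $Ah_2\le2$. As $v$ is even, its mean on the unit circle is at most $3k-4\pi^{-2}\eta\log A$. We fix $A$ so that this is less than $-1$. The mean of $\log|\Theta|$ on $|z|=R$ is nondecreasing in $R$, so this is impossible for large $R$.
\end{proof}

For a nonpolar compact set $E\subset\RR$ with equilibrium measure $\omega_E$, let
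$$g_E(z)=\int\log|z-v|\,d\omega_E(v)-\log\capa E$$
be its Green function (see \cite{Ran}). It is nonnegative and subharmonic, and it decreases when $E$ increases. The Bernstein--Walsh inequality states that $|Q(z)|\le e^{Ng_E(z)}\max_E|Q|$ for polynomials $Q$ of degree at most $N$. For an interval $I$ we have
\begin{equation}\label{eq:interval}
\capa I=|I|/4,\qquad g_I(z)\le2\sqrt{\dist(z,I)/|I|}.
\end{equation}

\begin{lemma}\label{lem:green}
Let $E_j\subset[-1,1]$ be compact sets with $\capa E_j\to1/2$, and let $\eta_j\to0$. Then $g_{E_j}\to0$ uniformly on $[-1-\eta_j,1+\eta_j]$.
\end{lemma}

\begin{proof}
The function $g_{E_j}-g_{[-1,1]}$ is nonnegative and harmonic outside $[-1,1]$, and its value at infinity tends to $0$. By Harnack's inequality, it tends to $0$ uniformly on each ellipse $\{g_{[-1,1]}=\delta\}$. Hence $g_{E_j}\le\delta+o(1)$ inside this ellipse.
\end{proof}

We also need three published results. The first follows from H\"ormander's theorem \cite[Theorem 4.4.4]{Hor}, which provides an entire $F\not\equiv0$ with $\int|F|^2e^{-2u}(1+|z|^2)^{-3}<+\infty$, and from the mean value inequality.

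\begin{lemma}\label{lem:hormander}
Let $u$ be continuous and subharmonic on $\CC$. There are an entire function $F\not\equiv0$ and $C>0$ such that, for all $z\in\CC$ and $0<\varrho\le1$,
$$|F(z)|\le C\varrho^{-1}(1+|z|)^3\exp\Big(\max_{|w-z|\le\varrho}u(w)\Big).$$
\end{lemma}

The second is a case of the Brascamp--Lieb inequality \cite{BL}.

\begin{lemma}\label{lem:bl}
Consider a probability measure $e^{-|w|^2/2-U(w)}dw$ on $\RR^n$, with $U$ smooth and convex. Then every $1$-Lipschitz function has variance at most $1$. In particular, $\EE\|T(w-\EE w)\|^2\le\|T\|_{HS}^2$ for every linear map $T$ into a Hilbert space, where $\|T\|_{HS}$ is the Hilbert--Schmidt norm.
\end{lemma}

The third is Banaszczyk's theorem \cite{Ban}.

\begin{lemma}\label{lem:ban}
Let $\sum x_n$ be a convergent series in a real nuclear Fr\'echet space. If $\sum|\phi(x_n)|=+\infty$ for every nonzero continuous real linear form $\phi$, then the sum range of $\sum x_n$ is the whole space.
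\end{lemma}

\section{A capacity criterion}\label{sec:capacity}

We say that $D$ satisfies $(\mathcal U_*)$ in a strip $\Omega$ if
$$\big\|(a_nF(\lambda_n))\big\|_*=+\infty\quad\text{for every nonzero }F\in\cL(\Omega).$$

\begin{theorem}\label{thm:capacity}
Let $*\in\{a,r\}$ and $\sigma_0<\sigma_*$. Then $D$ satisfies $(\mathcal U_*)$ in $\Omega(\sigma_0,\sigma_*)$ if and only if it is $*$-thick.
\end{theorem}

\subsection{Thickness is sufficient}

Let $D$ be $*$-thick. Suppose that $F(z)=\int e^{-zs}d\mu(s)$ is a nonzero element of $\cL(\Omega(\sigma_0,\sigma_*))$ and that $\|(a_nF(\lambda_n))\|_*$ is finite. Let $b<\sigma_*$ be the largest real part of a point in the support of $\mu$. Choose $\veps>0$ with $c:=\sigma_*-2\veps>b$, and put $\eta=(c-b)/2$ and $F_1(z)=e^{cz}F(z)$. Then
\begin{equation}\label{eq:negative}
|F_1(-x)|\le Ce^{-2\eta x}\qquad(x\ge0).
\end{equation}
For every interval $I$ containing a frequency, $M_*(I)\min_{\lambda_n\in I}|F(\lambda_n)|\le C$. So each $x\in E_\veps$ lies within $e^{-\veps x}$ of a point where $|F_1|\le C$.

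Let $A$ be given by Lemma \ref{lem:carleman} for $\Theta(z)=F_1(z)F_1(-z)$ and $\eta$. Let $R\to+\infty$ along a sequence for which the ratio in Definition \ref{def:thick} tends to $1$. Write $E=E_\veps\cap[R,AR]$ and $J=[R-1,AR+1]$.

By Cauchy's estimates, $F_1$ has a Taylor polynomial $Q$ of degree $N=O(R)$ with $|F_1-Q|\le1$ on $\{|z|\le2AR\}$. Markov's inequality gives $\max_J|Q'|\le N^2\max_J|Q|$. Therefore
$$\max_E|Q|\le C+N^2e^{-\veps R}\max_J|Q|.$$
On the other hand, Lemma \ref{lem:green} (after rescaling) and the Bernstein--Walsh inequality give
$$\max_J|Q|\le e^{o(R)}\max_E|Q|.$$
These two inequalities imply $\max_J|Q|\le e^{o(R)}$, so that $|F_1|\le e^{o(R)}$ on $J$. In view of \eqref{eq:negative}, $|\Theta(x)|\le e^{-\eta x}$ on $[R,AR]$ for arbitrarily large $R$. This contradicts the choice of $A$.

\subsection{A bump function}

For $f$ real, bounded and continuous on $\RR$, let $Pf$ be its Poisson extension to both half-planes:
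$$Pf(z)=\frac{|\im z|}\pi\int_\RR\frac{f(v)}{|z-v|^2}\,dv\quad(z\notin\RR),\qquad Pf=f\text{ on }\RR.$$
We put $\partial f(x)=\liminf_{y\to0^+}\big(Pf(x+iy)-f(x)\big)/y$. In the next lemma it is essential that $c$ does not depend on $t$.

\begin{lemma}\label{lem:bump}
Let $0<\theta<1$. There exist $c,\eta\in(0,1)$ with the following property. For every $t\in(0,1/2)$ there are $K,\ell_0>0$ such that, whenever $0<\ell<\ell_0$ and $E\subset[-1,1]$ is compact with $\capa E\le\theta/2$, some function $b:\RR\to[0,1]$ satisfies:
\begin{enumerate}[(i)]
\item $b=0$ outside $[-1+\eta,1-\eta]$, and $b=0$ on every interval of length $\ell$ contained in $E$;
\item $\int b\ge c$;
\item $b$ is Lipschitz with constant $K\ell^{-2t}$;
\item $\partial b\ge-K$ on $\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
A polar set contains no interval and may be replaced by $[-\theta,\theta]$. So we assume $\capa E>0$. Put
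$$\kappa=-\log(2\capa E)\ge\log(1/\theta),\qquad \Gamma=g_E/\kappa,\qquad C_1=1+\frac{\log6}{\log(1/\theta)}.$$
The formula for $g_E$ shows that $0\le\Gamma\le C_1$ on $\{|z|\le2\}$ and that $|\nabla\Gamma(z)|\le C_1/\im z$ for $\im z>0$. It also shows that $\Gamma(x+iy)$ is a nondecreasing convex function of $\log y$. Let $\omega=\omega_{[-1,1]}$. By Fubini's theorem,
$$\int g_E(x+iy)\,d\omega(x)=\kappa+\int g_{[-1,1]}(v-iy)\,d\omega_E(v).$$
Hence, by \eqref{eq:interval},
\begin{equation}\label{eq:mean}
1\le\int\Gamma(x+iy)\,d\omega(x)\le1+2C_1\sqrt y .
\end{equation}

Let $y_0=(t/8C_1)^2$, let $\ell_0=y_0$ and let $\rho=\ell^{2t}y_0^{1-t}<y_0$. The function
$$h(z)=t^{-1}\big(\Gamma(z+i\rho)-(1-t)\Gamma(z+iy_0)\big)$$
is harmonic near the closed upper half-plane. On the upper unit half-disc, $h(z)\le\Gamma(z+iy_0)\le C_1$. By \eqref{eq:mean}, $\int h\,d\omega\ge3/4$. Suppose that $x$ lies in an interval $I\subset E$ of length $\ell$. Convexity in $\log y$, the inequality $g_E\le g_I$ and \eqref{eq:interval} give
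$$h(x)\le\Gamma(x+i\ell^2)\le2C_1\sqrt\ell\le1/4.$$

Choose an integer $k=k(\theta)$ with $2C_1\int x^{2k}d\omega\le1/4$. Put $q(z)=\frac14+2C_1\re(z^{2k})$ and
$$b=C_1^{-1}\max(h-q,0)\text{ on }[-1,1],\qquad b=0\text{ elsewhere}.$$
Then $0\le b\le1$, and $b$ vanishes where $x^{2k}\ge1/2$. This and the bound above give (i). Moreover $\int b\,d\omega\ge1/(4C_1)$. The density of $\omega$ is bounded on $\{x^{2k}\le1/2\}$, so (ii) follows. Property (iii) comes from $|h'|\le2C_1/(t\rho)$.

Finally, there is $K_1=K_1(\theta)$ such that $C_1-2C_1\cos(2k\vartheta)\le K_1\sin\vartheta$ on $[0,\pi]$. By the maximum principle in the upper unit half-disc,
$$C_1Pb(z)\ge h(z)-q(z)-K_1\im z.$$
Equality holds at any real $x$ with $b(x)>0$. At such a point $\partial_yq=0$ and $\partial_yh\ge-C_1/(ty_0)$, which gives (iv). At a point where $b(x)=0$, we have $\partial b(x)\ge0$.
\end{proof}

\subsection{Thickness is necessary}

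Suppose that $D$ is not $*$-thick. Then there are $\veps>0$, $A>1$ and $\theta<1$ such that, with $J_k=[A^k,A^{k+1}]$,
$$\capa(E_\veps\cap J_k)\le\theta\capa J_k\quad\text{for all large }k.$$
We construct a function $F$ which violates $(\mathcal U_*)$.

\smallskip\noindent\emph{Step 1: heavy and light cells.}
Divide each interval $[j,j+1)$, $j\ge0$, into $\lceil e^{\veps(j+1)}\rceil$ equal cells. A cell is \emph{heavy} if it is contained in $E_\veps$, and \emph{light} otherwise. A light cell contains a point $x\notin E_\veps$ and lies in $[x-e^{-\veps x},x+e^{-\veps x}]$. So, by subadditivity,
\begin{equation}\label{eq:light}
M_*\big(\text{union of the light cells of }[j,j+1)\big)\le Ce^{(\sigma_*-\veps)j}.
\end{equation}

\smallskip\noindent\emph{Step 2: a weight on the line.}
Let $t\in(0,1/2)$, to be chosen later. Map $J_k$ affinely onto $[-1,1]$ and apply Lemma \ref{lem:bump} to the image of $E_\veps\cap J_k$, with $\ell_k=\exp(-2\veps A^{k+1})$. Transport the result back to $J_k$ and call it $b_k$. For large $k$, say $k\ge k_0$ with $A^{k_0}\ge4$, every cell meeting the support of $b_k$ lies in $J_k$ and has length at least $\ell_k|J_k|/2$. Thus $b_k$ vanishes on all heavy cells.

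Choose a smooth $\varphi\ge0$, supported in $[1,A^2]$, with $\sum_{k\in\ZZ}\varphi(x/A^k)=1$ for $x>0$. For $k\ge k_0$, let
$$f_k(x)=c_kA^kb_k(x)-|x|\,\varphi(|x|/A^k),$$
where $c_k>0$ is determined by
\begin{equation}\label{eq:moment}
\int_\RR f_k(v)v^{-2}\,dv=0.
\end{equation}
The second term of $f_k$ contributes $-2\log A$ to this integral. So Lemma \ref{lem:bump}(ii) gives $c_k\le C_2$, where $C_2$ depends only on $\theta$ and $A$. From now on, constants $C$ may depend on $t$ but not on $k$. The function $f=\sum_{k\ge k_0}f_k$ satisfies
\begin{equation}\label{eq:f}
\begin{cases}f(x)\le C_2x&\text{if }x\ge0,\\ f(x)\le C-|x|&\text{if }x\le0\text{ or }x\text{ lies in a heavy cell}.\end{cases}
\end{equation}

\smallskip\noindent\emph{Step 3: a subharmonic extension.}
The function $f_k$ is supported in $\{A^k\le|v|\le A^{k+2}\}$, and $|f_k|\le CA^k$. By Lemma \ref{lem:bump} and scaling, $\partial f_k\ge-C$ and $f_k$ is Lipschitz with constant $C\ell_k^{-2t}$. Using \eqref{eq:moment} in the first case, we get
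\begin{equation}\label{eq:far}
|Pf_k(z)|\le\begin{cases}C|\im z|\,|z|A^{-k}&\text{if }|z|\le A^k/2,\\ C|\im z|\,|z|^{-2}A^{2k}&\text{if }|z|\ge2A^{k+2}.\end{cases}
\end{equation}
For a given $z$, these bounds sum to $O(|\im z|)$. Only boundedly many $k$ are not covered, and for them $|Pf_k(z)|\le CA^k\le C|z|$. Hence, for any $K'>0$,
$$u(z)=K'|\im z|+\sum_{k\ge k_0}Pf_k(z)$$
is continuous on $\CC$, harmonic off $\RR$, equal to $f$ on $\RR$, and $O(|z|)$.

Say that $k$ is \emph{near} $x\in\RR$ if $A^k/4\le|x|\le4A^{k+2}$. Boundedly many $k$ are near a given $x$. For the others, $f_k(x)=0$ and \eqref{eq:far} applies in the disc $|z-x|\le1$. Since $\partial f_k\ge-C$, we can fix $K'$ so that
$$\liminf_{y\to0}\frac{u(x+iy)-u(x)}{|y|}\ge1\qquad(x\in\RR).$$
Considering second differences in $y$, we see that $u$ minus a harmonic function never has a local maximum at a real point. So $u$ is subharmonic on $\CC$.

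If $k$ is near $x$, then $|f_k|\le C|x|$ and $f_k$ is Lipschitz with constant $Ce^{16t\veps A|x|}$. The Poisson kernel has a finite moment of order $1/2$, so
$$|Pf_k(z)-f_k(x)|\le C\big(|x|e^{16t\veps A|x|}|z-x|\big)^{1/2}.$$
Consequently
\begin{equation}\label{eq:local}
u(z)\le f(x)+C\quad\text{whenever }|z-x|\le e^{-17t\veps A|x|}.
\end{equation}

\smallskip\noindent\emph{Step 4: the entire function.}
Choose $\delta>0$ with $(C_2+1)\delta<\min(\veps,\sigma_*-\sigma_0)$, and then $t$ with $17t\veps A\le\delta/4$. This order is legitimate because $C_2$ does not depend on $t$. Apply Lemma \ref{lem:hormander} to $\delta u$. We obtain a nonzero entire function $F_0$ of exponential type. By \eqref{eq:local},
$$|F_0(x)|\le Ce^{\delta f(x)+\delta|x|/2}\qquad(x\in\RR).$$
Let $F(z)=e^{-\sigma_*z}F_0(z)$. By \eqref{eq:f}, for $x\ge0$,
$$|F(x)|\le Ce^{-(\sigma_*-(C_2+1)\delta)x},\qquad|F(-x)|\le Ce^{(\sigma_*-\delta/2)x}.$$
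So $F\in\cL(\Omega(\sigma_0,\sigma_*))$ by Lemma \ref{lem:polya}. On the heavy cells we have the better bound $|F(x)|\le Ce^{-(\sigma_*+\delta/2)x}$. Together with \eqref{eq:light}, this yields
$$\big\|(a_nF(\lambda_n))\big\|_*\le C\sum_{j\ge0}\Big(e^{-(\sigma_*+\delta/2)j}M_*([j,j+1))+e^{((C_2+1)\delta-\veps)j}\Big)<+\infty.$$
The proof of Theorem \ref{thm:capacity} is complete.\qed

\section{Convergence of the distributions of translates}\label{sec:convergence}

Fix an open rectangle $\cR$ with compact closure in $\{\re s>\sigma_2(D)\}$, and let $H$ be the Bergman space of square integrable holomorphic functions on $\cR$. Put
$$x_n(s)=a_ne^{-\lambda_ns},\qquad v_N=\Big(\sum_{n>N}\|x_n\|^2\Big)^{1/2},$$
so that $v_N\to0$. Let $G$ be the closure in $\TT^\NN$ of the group $\{(e^{-i\lambda_n\tau})_n:\tau\in\RR\}$. Let $m$ be its Haar probability measure and $\gamma_n$ its $n$-th coordinate character. The $\gamma_n$ are distinct, and so are their squares. For every $\xi$, the series
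$$X^\xi=\sum_n\xi_n\gamma_nx_n$$
converges in $L^2(G,H)$, and its tail beyond $N$ has norm $v_N$.

\begin{proposition}\label{prop:limit}
Almost surely, for every bounded Lipschitz function $\Psi$ on $H$,
$$\lim_{T\to+\infty}\frac1T\int_0^T\Psi\big(D^\xi(\cdot+i\tau)\big)\,d\tau=\int_G\Psi(X^\xi)\,dm.$$
\end{proposition}

\begin{proof}
Consider the seminorm $p(f)=\sup_{T>0}\big(T^{-1}\int_0^T\|f(\cdot+i\tau)\|^2d\tau\big)^{1/2}$. The flow $(z_n)\mapsto(z_ne^{-i\lambda_n\tau})$ preserves the law of $(z_n)$. By the maximal ergodic theorem,
$$\PP\Big(p\Big(\sum_{N<n\le N'}z_nx_n\Big)>y\Big)\le\frac{v_N^2}{y^2}\qquad(y>0).$$
So this seminorm has mean at most $2v_N$. Let $D_N^\xi$ be the $N$-th partial sum of $D^\xi$. Almost surely $D^\xi_N\to D^\xi$ locally uniformly in $\{\re s>\sigma_2(D)\}$. By \eqref{eq:signs} and Fatou's lemma, $\EE\,p(D^\xi-D_N^\xi)\le\pi v_N$. Thus $\liminf_Np(D^\xi-D^\xi_N)=0$ almost surely.

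For partial sums, the stated limit is the Kronecker--Weyl theorem. Passing from the partial sum to the full series changes the left side by at most $\mathrm{Lip}(\Psi)\,p(D^\xi-D_N^\xi)$, uniformly in $T$, and the right side by at most $\mathrm{Lip}(\Psi)\,v_N$. The proposition follows.
\end{proof}

\section{Support of the limit and density of translations}\label{sec:support}

\subsection{The range of a stationary Gaussian field}

The Hahn--Banach theorem only controls the convex hull of the range of a random Fourier series. The next lemma passes from the convex hull to the range itself. Its error term involves only the $\ell^2$-norm of the coefficients.

\begin{lemma}\label{lem:gauss}
Let $S\subset\NN$ be finite, let $(e_n)_{n\in S}$ be vectors of $H$, and let $v^2=\sum_S\|e_n\|^2$. For $w\in\CC^S$ and $\chi\in G$, put $Y_w(\chi)=\sum_Sw_n\gamma_n(\chi)e_n$. Let $g=\beta+i\beta'$, where $\beta$ and $\beta'$ are independent standard Gaussian vectors of $\RR^S$. Suppose that $h\in H$ and $\eta>0$ satisfy
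\begin{equation}\label{eq:hyp}
2\re\langle h,y\rangle\le\EE\max_{\chi\in G}\re\langle Y_g(\chi),y\rangle+\eta\|y\|\qquad(y\in H).
\end{equation}
Then, for every nonempty open set $V\subset G$,
$$\EE\inf_{\chi\in V}\|Y_\beta(\chi)-h\|\le\frac{\eta+3v}{\sqrt{m(V)}}.$$
\end{lemma}

\begin{proof}
We may replace $H$ by the span of $h$ and the $e_n$, viewed as a real Euclidean space. Define
$$U(w,y)=\log\int_Ge^{\re\langle Y_w(\chi),y\rangle}dm(\chi),\qquad\Phi(y)=\EE\,U(g,y).$$
The function $U$ is smooth, convex in $w$ and convex in $y$. As $t\to+\infty$, $\Phi(ty)/t$ tends to the expected maximum in \eqref{eq:hyp}. So the convex function
$$y\mapsto\Phi(y)-2\re\langle h,y\rangle+2\eta\sqrt{1+\|y\|^2}$$
tends to $+\infty$ along every ray from $0$. It therefore attains its minimum at some $y$, which we now fix. At this point,
\begin{equation}\label{eq:gradient}
\|\nabla\Phi(y)-2h\|\le2\eta.
\end{equation}

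Let $\mathbf P$ be the law of $g$. Consider the probability measure on $\CC^S\times G$ given by
$$d\mathbf Q(g,\chi)=\exp\big(\re\langle Y_g(\chi),y\rangle-U(g,y)\big)\,d\mathbf P(g)\,dm(\chi).$$
Its first marginal is $\mathbf P$, and $\nabla\Phi(y)=\EE_{\mathbf Q}Y_g(\chi)$. Make the change of variables $w_n=g_n\gamma_n(\chi)$. It preserves $\mathbf P$, and $U(w,y)=U(g,y)$ because $m$ is translation invariant. In the new variables,
$$d\mathbf Q=\exp\Big(\re\Big\langle\sum_Sw_ne_n,y\Big\rangle-U(w,y)\Big)\,d\mathbf P(w)\,dm(\chi).$$
Hence, under $\mathbf Q$, the point $\chi$ has law $m$, the vector $w$ is independent of $\chi$, and Lemma \ref{lem:bl} applies to the law of $w$.

Let $c_n=\EE_{\mathbf Q}w_n$. Then $\sum c_ne_n=\nabla\Phi(y)$ and $|c_n|\le\EE|g_n|\le\sqrt2$. Since $\beta_n=\re(w_n\overline{\gamma_n(\chi)})$, we have
$$Y_\beta(\chi)=\frac12\sum_Sc_ne_n+\frac12\sum_S\overline{c_n}\,\gamma_n(\chi)^2e_n+\sum_S\re\big((w_n-c_n)\overline{\gamma_n(\chi)}\big)\gamma_n(\chi)e_n.$$
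By \eqref{eq:gradient}, the first term is within $\eta$ of $h$. The second has norm at most $v$ in $L^2(\mathbf Q)$, because the $\gamma_n^2$ are orthonormal. For fixed $\chi$, the third is the image of $w-c$ under a real linear map of Hilbert--Schmidt norm $v$. By Lemma \ref{lem:bl}, it too has norm at most $v$. Therefore
$$\big(\EE_{\mathbf Q}\|Y_\beta(\chi)-h\|^2\big)^{1/2}\le\eta+2v.$$

Let $Z=\inf_{\chi'\in V}\|Y_\beta(\chi')-h\|$. This is a $v$-Lipschitz function of $\beta$, so its variance is at most $v^2$. On the event $\{\chi\in V\}$ we have $Z\le\|Y_\beta(\chi)-h\|$. The Cauchy--Schwarz inequality now gives
$$m(V)\,\EE Z\le\EE_{\mathbf Q}\big(\mathbf 1_V(\chi)Z\big)+\EE_{\mathbf Q}\big(\mathbf 1_V(\chi)|Z-\EE Z|\big)\le\sqrt{m(V)}\,(\eta+3v).\qedhere$$
\end{proof}

If $1\notin S$, the expected maximum in \eqref{eq:hyp} satisfies
\begin{equation}\label{eq:compare}
\EE\max_G\re\langle Y_g,y\rangle\ge\tfrac14\big\|(\langle e_n,y\rangle\mathbf 1_S(n))\big\|_r .
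\end{equation}
Indeed, $W=\langle Y_g,y\rangle$ then has mean zero on $G$. So the four variables $\max_G\re(i^kW)$, $0\le k\le3$, are nonnegative. They have the same law, and their sum dominates $\max_G|W|$. Finally, write $g_n=|g_n|z_n$ and apply Jensen's inequality, noting that $\EE|g_n|\ge1$.

\subsection{The support}

\begin{proposition}\label{prop:support}
Assume that $D$ satisfies $(\mathcal U_r)$ in a strip $\Omega\subset\{\re s>\sigma_2(D)\}$, and that $\overline\cR\subset\Omega$. Let $f\in H$ and $\veps>0$. Then almost surely
$$m\big(\{\chi\in G:\ \|X^\xi(\chi)-f\|<3\veps\}\big)>0.$$
\end{proposition}

\begin{proof}
Fix $N\ge1$ and the values of $\xi_1,\dots,\xi_N$. We show that the conditional probability of the event is at least $1-v_N^2/\veps^2$. Since $v_N\to0$, this suffices. Put
$$h=f-\sum_{n\le N}\xi_nx_n,\qquad V=\Big\{\chi:\ \sum_{n\le N}|\gamma_n(\chi)-1|\,\|x_n\|<\veps\Big\}.$$
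Let $t_n=C\sqrt{1+\lambda_n}$ with $C\ge1$. Since $\sigma_a(D)<+\infty$, we can choose $C$ so that $\sum e^{-t_n^2/2}\|x_n\|$ converges. Let $\kappa=\EE(\xi_1\re\xi_1)\in\{1/2,1\}$, computed for the unconditioned law, and let $e_n=\kappa x_n/t_n$. Given $\delta>0$, choose $N'>N$ such that
$$4v_{N'}\le\delta\sqrt{m(V)},\qquad\sum_{n>N'}e^{-t_n^2/2}\|x_n\|\le\delta.$$
Put $\eta=v_{N'}$. This is positive, because $(\mathcal U_r)$ forces infinitely many $a_n$ to be nonzero.

\smallskip\noindent\emph{Step 1: choice of a block.}
For $N''>N'$, let $W_{N''}(y)$ be the $r$-norm of the sequence $(\langle e_n,y\rangle)$ restricted to $N'<n\le N''$. Let $y\in H$ be nonzero. Then $\langle x_n,y\rangle=a_nF(\lambda_n)$, where $F(z)=\langle e^{-z\,\cdot},y\rangle$ belongs to $\cL(\Omega)$. Polynomials are dense in $H$, so $F\not\equiv0$. For small $\delta'>0$, the function $e^{-\delta'z}F(z)$ is still in $\cL(\Omega)$, and $1/t_n\ge c\,e^{-\delta'\lambda_n}$ for some $c>0$. By $(\mathcal U_r)$, $W_{N''}(y)$ increases to $+\infty$ with $N''$.

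The set $\{y:\|y\|\le1,\ 2\re\langle h,y\rangle\ge\eta\}$ is weakly compact and does not contain $0$, and each $W_{N''}$ is weakly continuous. So for some $N''$ we have $W_{N''}\ge8\|h\|$ on this set. By \eqref{eq:compare} and homogeneity, \eqref{eq:hyp} holds with $S=\{N'+1,\dots,N''\}$. Lemma \ref{lem:gauss} gives
$$\EE\inf_V\|Y_\beta-h\|\le\delta.$$

\smallskip\noindent\emph{Step 2: truncation.}
For $n\in S$, let $\theta_n$ be the point of $[-1,1]$ closest to $\beta_n/t_n$. For the other $n>N$, let $\theta_n=0$. Put $\widetilde Y=\kappa\sum_{n>N}\theta_n\gamma_nx_n$. Since $\EE|\theta_n-\beta_n/t_n|\le e^{-t_n^2/2}$ for $n\in S$, we get $\EE\inf_V\|\widetilde Y-h\|\le2\delta$. Hence the open set
$$V_\beta=\{\chi\in V:\ \|\widetilde Y(\chi)-h\|<\veps\}$$
is nonempty with probability at least $1-2\delta/\veps$.

\smallskip\noindent\emph{Step 3: rounding.}
Given $\beta$, draw the $\xi_n$, $n>N$, independently, where $\xi_n$ has density $1+\theta_n\re\xi$ with respect to its original law. The $\theta_n$ are independent and centred, so the sequence $(\xi_n)_{n>N}$ has its original law. Given $\beta$, the variable $\xi_n$ has mean $\kappa\theta_n$ and variance at most $1$.

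Let $\Delta=\sum_{n>N}(\xi_n-\kappa\theta_n)\gamma_nx_n$, a series which converges in $L^2(G,H)$. When $V_\beta$ is nonempty, conditional orthogonality and Fatou's lemma give
$$\EE\Big(\frac1{m(V_\beta)}\int_{V_\beta}\|\Delta\|^2dm\ \Big|\ \beta\Big)\le v_N^2.$$
So, with probability at least $1-2\delta/\veps-v_N^2/\veps^2$, we have $\|\Delta\|<\veps$ on a subset of $V_\beta$ of positive measure. On this subset,
$$\|X^\xi-f\|\le\Big\|\sum_{n\le N}\xi_n(\gamma_n-1)x_n\Big\|+\|\widetilde Y-h\|+\|\Delta\|<3\veps.$$
It remains to let $\delta\to0$.
\end{proof}

Under (H1) we have $G=\TT^\NN$ and $\|\cdot\|_r=\|\cdot\|_a$. The law of $X^\xi$ under $m$ is then the law of $\sum z_nx_n$, whatever $\xi$ is. Exhausting $\Omega$ by rectangles, we recover the following classical consequence.

\begin{corollary}\label{cor:independent}
If $D$ satisfies (H1), and satisfies $(\mathcal U_a)$ in a strip $\Omega\subset\{\re s>\sigma_2(D)\}$, then the law of $\sum z_na_ne^{-\lambda_ns}$ has full support in $H(\Omega)$.
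\end{corollary}

\subsection{Proofs of the theorems}

We shall use the following remark twice. If a nonzero continuous linear form $\phi$ is bounded on the translates $D(\cdot+i\tau)$ for large $\tau$, then $D$ is not weakly universal. Otherwise $\phi$ would be bounded on the zero-free functions $s\mapsto we^{-zs}$, with $w\ne0$ and $z\in\CC$. This would force $\phi(e^{-z\,\cdot})=0$ for all $z$, that is, $\phi=0$.

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Suppose first that $(\mathcal U_r)$ holds in $\Omega$. Apply Propositions \ref{prop:limit} and \ref{prop:support} to all rectangles with rational vertices and closure in $\Omega$, all polynomials $f$ with coefficients in $\QQ(i)$, and all rational $\veps>0$. Almost surely, for all these data, the set of $\tau$ with $\|D^\xi(\cdot+i\tau)-f\|_H<3\veps$ has positive lower density. The norm of $H$ controls the supremum norm on compact subsets of $\cR$. So (a) follows from Mergelyan's theorem.

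If $(\mathcal U_r)$ fails, let $F(z)=\int e^{-zs}d\mu(s)$ be a witness and let $\phi$ be integration against $\mu$. Almost surely,
$$\sup_\tau|\phi(D^\xi(\cdot+i\tau))|\le\liminf_N\ \sup_\tau\Big|\sum_{n\le N}\xi_na_nF(\lambda_n)e^{-i\lambda_n\tau}\Big|.$$
The right side has finite mean, by \eqref{eq:signs} and Fatou's lemma. So (b) holds. By the remark above, (b) excludes weak universality, and in particular it excludes (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
We have just seen that case (a) of Theorem \ref{thm:dichotomy} occurs exactly when $(\mathcal U_r)$ holds. Apply Theorem \ref{thm:capacity}, with $\sigma_0=\sigma_2(D)$ for the first assertion, and with a sequence of values of $\sigma_0$ tending to $\sigma_r(D)$ for the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deterministic}]
Suppose that $D$ is not $a$-thick. Theorem \ref{thm:capacity} gives a nonzero $F(z)=\int e^{-zs}d\mu(s)$ in $\cL(\Omega)$ with $\sum|a_nF(\lambda_n)|<+\infty$. Let $\tau$ be large. The identity
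$$\int D(s+i\tau+w)\,d\mu(s)=\sum_na_nF(\lambda_n)e^{-\lambda_n(i\tau+w)}$$
holds for large real $w$. Both sides are analytic in $w>0$ and continuous at $w=0$, so it holds at $w=0$. Hence $\mu$ is bounded on the translates of $D$ for large $\tau$, and (a) follows from the remark above.

If $D\in\dwa(\sigma_0)$, a theorem of Duy \cite{Duy} (see \cite[Section 4]{Bay}) states that the translates of $D$ converge in distribution to $\sum z_na_ne^{-\lambda_ns}$, in the space of holomorphic functions on $\{\re s>\sigma_0\}$. If $D$ is moreover $a$-thick, then Theorem \ref{thm:capacity}, Corollary \ref{cor:independent} and Mergelyan's theorem give strong universality. The converse is contained in (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
Let $D(s)=\sum_pa(p)p^{-s}$. Then $\sigma_2(D)\le1/2$ and $\sigma_a(D)\le1$. The condition of the theorem is equivalent to $(\mathcal U_a)$ in $\Omega$. This follows from Theorem \ref{thm:capacity} if $\sigma_a(D)=1$, and a Dirac mass shows that $(\mathcal U_a)$ fails if $\sigma_a(D)<1$. Almost surely,
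$$\log L(s,z)=\sum_pa(p)z_pp^{-s}+\sum_pB_p(s,z_p),\qquad|B_p(s,z_p)|\le Cp^{-2\re s}.$$

Assume $(\mathcal U_a)$. Fix a polynomial $h$, a compact set $K\subset\Omega$ and $\veps>0$. Choose $N$ such that $\sum_{p>N}|B_p|<\veps$ on $K$, and let $h_N(s,z)$ be the part of $\log L(s,z)$ coming from the primes $p\le N$. With positive probability, $h_N(\cdot,z)$ is within $\veps$ of $h_N(\cdot,1)$ on $K$. Removing finitely many terms does not affect $(\mathcal U_a)$. So, by Corollary \ref{cor:independent}, the independent series $\sum_{p>N}a(p)z_pp^{-s}$ is within $\veps$ of $h-h_N(\cdot,1)$ on $K$ with positive probability. Thus $e^h$ belongs to the support of $L(\cdot,z)$. Universality follows by applying Mergelyan's theorem to a logarithm of the target function.

Conversely, assume that $L$ is universal and that $\mu$ is a witness to the failure of $(\mathcal U_a)$. Then $|\int\log L(s,z)\,d\mu(s)|\le C$ almost surely. Let $K\subset\Omega$ be a closed rectangle containing the support of $\mu$, and let $h$ be entire. By universality and the portmanteau theorem, $|L(\cdot,z)e^{-h}-1|\le1/2$ on $K$ with positive probability. In that case $|\log L(\cdot,z)-h-2\pi ik|\le1$ on $K$ for some integer $k$. So $\int h\,d\mu$ stays at bounded distance from the set $2\pi i\mu(K)\ZZ$, uniformly in $h$. This is absurd, since $\int h\,d\mu$ takes every complex value.
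\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rearrangement}]
If $D$ is not $a$-thick, Theorem \ref{thm:capacity} gives a nonzero continuous linear form $\phi$ with $\sum|\phi(a_ne^{-\lambda_ns})|<+\infty$. This form is constant on the sum range. It is not constant on $H_\RR(\Omega)$, which spans $H(\Omega)$ over $\CC$.

Now let $D$ be $a$-thick with real coefficients. The space $H_\RR(\Omega)$ is a closed real subspace of the nuclear space $H(\Omega)$, hence it is nuclear. A continuous real linear form on it can be written $\phi(f)=\re\int f\,d\mu$. Let $F(z)=\int e^{-zs}d\mu(s)$ and
$$F^\sharp(z)=\tfrac12\big(F(z)+\overline{F(\bar z)}\big).$$
Then $F^\sharp\in\cL(\Omega)$ and $\phi(e^{-x\,\cdot})=F^\sharp(x)$ for real $x$. Real polynomials are dense in $H_\RR(\Omega)$, so $F^\sharp\not\equiv0$ when $\phi\ne0$. Theorem \ref{thm:capacity} then gives $\sum|\phi(a_ne^{-\lambda_ns})|=+\infty$, and Lemma \ref{lem:ban} applies.
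\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Thick series}

\begin{proof}[Proof of Proposition \ref{prop:easy}]
Fix $\veps>0$, $A>1$ and $\alpha\in(0,1)$. Let $R\to+\infty$ with $[R,AR]\subset B$, and cut $[R,AR]$ into $n=\lfloor(A-1)R/\alpha\rfloor$ equal pieces. If $x$ is the left endpoint of a piece, cut $[x,x+\alpha]$ into $\lceil e^{\veps(x+1)}\rceil$ equal intervals. One of them, say $I$, has $M_*(I)\ge e^{(\sigma_*-\veps-o(1))x}$, so that $I\subset E_\veps$ for large $R$. Rescale $[R,AR]$ to $[-1,1]$. Each of the $n$ pieces then contains an interval of length at least $e^{-2\veps AR}$ lying in the image of $E_\veps$.

Let $\psi$ be a continuous probability density on $[-1,1]$. Spread the $\psi$-mass of each piece uniformly on its selected interval, and consider the logarithmic energy of the resulting measure. Pairs of equal or adjacent pieces contribute $O(R/n)=O(\alpha)$, with a constant depending only on $\psi$, $\veps$ and $A$. For the other pairs, distances are multiplied by a factor between $1/3$ and $3$, and they are displaced by $o(1)$. By dominated convergence, their contribution tends to the energy $\mathcal E(\psi)$ of $\psi$.

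The upper limit in Definition \ref{def:thick} is therefore at least $2\exp(-\mathcal E(\psi)-O(\alpha))$. Let $\alpha\to0$, and recall that the infimum of $\mathcal E(\psi)$ is $\log2$.
\end{proof}

\begin{proof}[Proof of Example \ref{ex:smooth}]
Let $D(s)=\sum_{n\in S_\theta}n^{-s}$, let $\alpha>0$ and write $X=e^x$. We claim that
\begin{equation}\label{eq:smooth}
M_r([x,x+\alpha])=X^{(1+\theta)/2+o(1)}.
\end{equation}
Estimates of this kind are known (see \cite{LW}), and the proof is short.

After the substitution of one variable of $\TT$ for each $p^{-it}$, the random polynomial has $O(X)$ terms, $O(X^\theta)$ variables and degree $O(\log X)$. The Kahane--Salem--Zygmund inequality \cite[Chapter 6]{Kah} gives the upper bound.

If $\theta=1$, the lower bound is obtained by keeping only the primes. If $\theta<1$, put $y=X^\theta$. Keep the integers $pq\in[X,e^\alpha X]$ where $p\in(y/2,y]$ is prime and $q$ has no prime factor larger than $y/2$. They belong to $S_\theta$. By Dickman's theorem, there are $\gg X/y$ values of $q$ for each $p$. Set the variables of the primes up to $y/2$ equal to $1$, and optimize over the others. Khinchin's inequality gives
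$$M_r([x,x+\alpha])\ge\sum_p\EE\Big|\sum_qz_{pq}\Big|\gg\frac y{\log y}\sqrt{\frac Xy},$$
which proves \eqref{eq:smooth}. Hence $\sigma_r(D)=(1+\theta)/2$, and the same count shows that $\sigma_2(D)=1/2$. We conclude by Proposition \ref{prop:easy} and Theorem \ref{thm:random}.
\end{proof}

\subsection{Series which are not thick}

The first example shows that the Linnik--Ibragimov conjecture needs some restriction, even for almost all signs. It also shows that a single value of $\alpha$ is not enough in Proposition \ref{prop:easy}.

\begin{example}\label{ex:thin}
Let $S=\{n:\ \dist(\log n,\ZZ)\le n^{-1/4}\}$ and $D(s)=\sum_{n\in S}n^{-s}$. Then $\sigma_2(D)=3/8$ and $\sigma_a(D)=3/4$. The prime number theorem in intervals $[X,X+X^{3/4}]$ shows that $\sigma_r(D)=3/4$ as well. For $\sigma>3/8$, the function $F(z)=e^{-\sigma z}\sin^2(\pi z)$ belongs to $\cL(\Omega)$ for every strip $\Omega$ containing $\sigma$, and $\sum_{n\in S}|F(\log n)|<+\infty$. So $D^\xi$ almost surely converges in $\{\re s>3/8\}$, and it is not weakly universal in any strip of this half-plane.
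\end{example}

In the second example the obstruction is not an elementary function, and it comes from the construction of Section \ref{sec:capacity}.

\begin{example}
Let $S$ be the set of $n\ge3$ such that $\lfloor\log\log n\rfloor$ is even, and let $D(s)=\sum_{n\in S}a_nn^{-s}$ with $|a_n|=1$. Then $\sigma_a(D)=1$, and $E_\veps$ misses $(e^k+1,e^{k+1}-1)$ for every odd $k$. For large $R$, the interval $[R,e^3R]$ contains such a gap, of relative length bounded below. So $D$ is not $a$-thick. Whatever the phases of the $a_n$, no continuation of $D$ as in Theorem \ref{thm:deterministic} is weakly universal in a strip $\Omega(\sigma_0,1)$.
\end{example}

Our sufficient conditions do not apply to an individual series with a dependent frequency, apart from Euler products. Moreover, Theorem \ref{thm:dichotomy} holds in every strip, whereas Theorem \ref{thm:capacity} only makes it explicit when the right edge is $\sigma_*$. This leaves the following problem.

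\begin{question}
Is there a capacity description of $(\mathcal U_*)$ in $\Omega(\sigma_0,\sigma_1)$ when $\sigma_1<\sigma_*$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bag} B. Bagchi, \emph{The statistical behaviour and universality properties of the Riemann zeta-function and other allied Dirichlet series}, Ph.D. thesis, Indian Statistical Institute, Calcutta, 1981.

\bibitem{Ban} W. Banaszczyk, \emph{The Steinitz theorem on rearrangement of series for nuclear spaces}, J. Reine Angew. Math. \textbf{403} (1990), 187--200.

\bibitem{Bay} F. Bayart, \emph{Universality of general Dirichlet series with respect to translations and rearrangements}, arXiv:2205.05954.

\bibitem{BK} F. Bayart and A. Kouroupis, \emph{On universality of general Dirichlet series}, Constr. Approx. (2026), arXiv:2402.00656.

\bibitem{BM} A. Beurling and P. Malliavin, \emph{On Fourier transforms of measures with compact support}, Acta Math. \textbf{107} (1962), 291--309.

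\bibitem{Boa} R. P. Boas, \emph{Entire functions}, Academic Press, 1954.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem{Duy} T. K. Duy, \emph{Remarks on value distributions of general Dirichlet series}, RIMS K\^oky\^uroku Bessatsu \textbf{B34} (2012), 49--68.

\bibitem{Hor} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{HST} D. M. Hua, A. Song and S. Tudose, \emph{On Talagrand's convexity conjecture}, arXiv:2605.10908.

\bibitem{Kah} J.-P. Kahane, \emph{Some random series of functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem{LSS} A. Laurin\v{c}ikas, W. Schwarz and J. Steuding, \emph{The universality of general Dirichlet series}, Analysis \textbf{23} (2003), 13--26.

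\bibitem{LW} M. Lifshits and M. Weber, \emph{On the supremum of random Dirichlet polynomials}, Studia Math. \textbf{182} (2007), 41--65.

\bibitem{MR} P. Malliavin and L. A. Rubel, \emph{On small entire functions of exponential type with given zeros}, Bull. Soc. Math. France \textbf{89} (1961), 175--206.

\bibitem{MP} M. B. Marcus and G. Pisier, \emph{Random Fourier series with applications to harmonic analysis}, Princeton University Press, 1981.

\bibitem{Mat} K. Matsumoto, \emph{A survey on the theory of universality for zeta and $L$-functions}, in: Number theory: plowing and starring through high wave forms, World Scientific, 2015, 95--144.

\bibitem{Ran} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{Ste} J. Steuding, \emph{Value-distribution of $L$-functions}, Lecture Notes in Math. 1877, Springer, 2007.

\bibitem{Vor} S. M. Voronin, \emph{A theorem on the ``universality'' of the Riemann zeta-function}, Math. USSR-Izv. \textbf{9} (1975), 443--453.

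\end{thebibliography}

\end{document}
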